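\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.14in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
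\newcommand{\oV}{\overline{V}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Short Proof that the Free Value Function is a Viscosity Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangbo, Jekel, Nam and Palmer showed that the value function of a control problem on tracial von Neumann algebras, driven by a free Brownian motion and a classical common noise, is a viscosity solution of a Hamilton--Jacobi equation on the space of non-commutative laws. We give a short, self-contained proof. The value function is obtained by iterating a Bellman operator that first enlarges the algebra and then adjoins the next free increment. As a result, filtrations never have to be glued along a common Brownian motion. A Taylor expansion over a single time step replaces the It\^o formula, and the $E$-convexity hypotheses of the original theorem are not needed.
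\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Free probability describes tuples of large random matrices by operators in a tracial von Neumann algebra \cite{V91,VDN}, and stochastic control has been a tool in this subject since the large deviation bounds of Biane--Capitaine--Guionnet \cite{BCG}. Guided by mean field games, Gangbo--Jekel--Nam--Palmer \cite{GJNP} set up a general class of non-commutative control problems with free and classical noise. Their main theorem \cite[Theorem 4.9]{GJNP} says that the value function solves a Hamilton--Jacobi equation in the viscosity sense. They later proved convergence of the matrix models under convexity assumptions \cite{GJNP2}. Related developments include Jekel's model theory of non-commutative filtrations \cite{Jekel} and the free maximum principle of Schl\"uchtermann--Wibmer \cite{SW}. To our knowledge, the original proof of the main theorem is the only one so far. Our aim is to give a simpler one.

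The method comes from classical control theory. Nisio \cite{Nisio} constructed the Bellman semigroup by iterating an optimization over constant controls, and Krylov \cite{KrylovBook,Krylov} used piecewise constant policies to establish Bellman's principle. For abstract versions, and for the passage from a nonlinear semigroup to a viscosity solution, see Nendel--R\"ockner \cite{NR} and Fuchs--Nendel \cite{FN}. In the free setting, \cite{GJNP2} discretizes time in order to compare with matrix models, and \cite{Jekel} alternates partial infima with the free heat semigroup. Infima over extensions of an algebra, and the use of amalgamation to show that they depend only on the law, appear in \cite{GJNS,GJNP}. What we add is the observation that Nisio's construction, carried out over extensions, removes the main operator-algebraic difficulty of \cite{GJNP}.

\subsection{The control problem in the von Neumann algebraic setting}

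The state is a self-adjoint $d$-tuple evolving by
\[
dX_r=b(X_r,\alpha_r)\,dr+\beta_C\one\,dW_r+\beta_F\,dS_r,
\]
where $W$ is a scalar Brownian motion and $S$ is a free Brownian motion. The value $\oV(t,x)$ is the infimum of $\bE[\int_t^TL(X_r,\alpha_r)\,dr+g(X_T)]$ given $X_t=x$. The controller chooses $\alpha$, and also the ambient algebra, its filtration, and $S$. The equation to be verified is
\begin{equation}\label{eq:HJ}
-\partial_tV+H(x,-\nabla V)-\frac{\beta_C^2}{2}\Delta V-\frac{\beta_F^2}{2}\Theta V=0,\qquad V(T,\cdot)=g,
\end{equation}
where $\Delta$ and $\Theta$ are the Laplacians of the common noise and the free noise.

The difficulty lies in dynamic programming. The state at an intermediate time is random, and the nearly optimal policies for its different values live in different algebras, each with its own filtration and free Brownian motion. These must be merged into one policy. In \cite{GJNP} the Brownian motions are identified inside an amalgamated free product. A long computation with iterated free products then shows that future increments remain free from the joined past \cite[Lemmas C.4--C.6]{GJNP}.

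We reverse the order of the two operations. Over one time step, a constant control is just an element of an extension of the current algebra. We first put the controls for all possible states into a single extension, and \emph{only then} adjoin the next increment of $S$ freely. There is only ever one Brownian motion, and it is free from the past by construction.

\subsection{Overview of results and organization}

Section \ref{sec:prelim} states the textbook facts about free products that we use. No result of \cite{GJNP} is assumed. In \S\ref{sec:control} we define the one-step operator $P_h$ and prove the product formula
\[
\oV(s,\cdot)=\lim_{n\to\infty}\big(P_{(T-s)/n}\big)^ng .
\]
Its proof also gives the dynamic programming principle, and shows that $\oV$ is a Lipschitz function of the law of $x$ (Proposition \ref{prop:DPP}). Besides the gluing lemmas, this replaces the Markov property proved by conditioning in \cite[Lemma 4.6]{GJNP}. In \S\ref{sec:viscosity} a single short-time expansion (Proposition \ref{prop:generator}) takes the place of the mixed It\^o formula \cite[Lemma 4.5]{GJNP} and yields both viscosity inequalities.

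The outcome is Theorem \ref{thm:main}: \emph{under Assumption A of \cite{GJNP}, for all $\beta_C,\beta_F\geq0$, the value function is a free viscosity solution of \eqref{eq:HJ}.} Our hypotheses are in fact weaker, since the drift need not be affine and the running cost need not be convex in the control. We do not revisit the separate uniqueness theorem for $\beta_F=0$, which \cite[\S4.2]{GJNP} deduces from Hilbert space theory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Von Neumann algebras and non-commutative laws}

By an \emph{algebra} we mean a von Neumann algebra with separable predual and a given faithful normal tracial state. Embeddings are unital trace-preserving $*$-homomorphisms. Once an embedding is specified, we write $\cA\subset\cB$ and call $\cB$ an \emph{extension} of $\cA$. Let $\bH_\cA=L^2(\cA)^d_{\rm sa}$. This is a separable real Hilbert space with norm $\norm{\cdot}$, and $\cA\subset\cB$ gives $\bH_\cA\subset\bH_\cB$. We write $\norm{\cdot}_\infty$ for the operator norm, $\one=(1,\dots,1)$, and $\mathbf e^l$ for the tuple with $1$ in position $l$ and $0$ elsewhere.

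A family of functions $f_\cA:\bH_\cA\to\bR$ is \emph{tracial} if $f_\cB$ restricts to $f_\cA$ for every embedding $\cA\subset\cB$. We then usually drop the subscript. Two tuples have the same \emph{law} if they have a common image under embeddings into some algebra. The set $\Sigma_d^2$ of laws carries the Wasserstein distance $d_W$, the infimum of $\norm{x-y}$ over representatives in a common algebra \cite{BV}, \cite[\S2.3]{GJNP}. Thus tracial functions are the same as functions on $\Sigma_d^2$, and such a function is $K$-Lipschitz for $d_W$ if every $f_\cA$ is $K$-Lipschitz.

\subsection{Free products and free Brownian motion}

We use three standard facts; see \cite{V85,VDN,Popa,BS}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Amalgamation.} Given countably many extensions $\cB^k\supset\cA$, there are an algebra $\cC$ and embeddings $\cB^k\subset\cC$ that agree on $\cA$, such that the spaces $L^2(\cB^k)\ominus L^2(\cA)$ are mutually orthogonal. (Take the free product with amalgamation over $\cA$.)

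\item\label{F2} \emph{Free products.} Any algebras $\cA$ and $\cS$ have a free product $\cA*\cS$. Whenever they are freely independent subalgebras of some algebra, their join $\cA\vee\cS$ is canonically isomorphic to $\cA*\cS$. In particular, $\cA\subset\cB$ induces $\cA*\cS\subset\cB*\cS$. Freeness is associative: a family divided into groups is free if and only if each group is free and the joins of the groups are free.

\item\label{F3} \emph{Semicircular tuples.} A semicircular tuple of variance $v$ consists of $d$ free centered semicircular elements of variance $v$. The sum of two free such tuples is again one, and the variances add. There is a process $(Z_r)_{r\geq0}$ with $Z_0=0$ whose increments over disjoint intervals are free semicircular tuples, with variance the length of the interval. The algebra $\cZ_h=\mathrm W^*(Z_r:r\leq h)$ is determined by the joint moments of these generators.
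\end{enumerate}

A \emph{filtration} of $\cB$ is an increasing family $(\cB_r)_{r\in[t,s]}$ of subalgebras. A \emph{compatible free Brownian motion} is a process with $S_t=0$ and $S_r\in\cB_r^d$ such that, for $u\leq r$, the increment $S_r-S_u$ is a semicircular tuple of variance $r-u$ that is free from $\cB_u$.

\begin{lemma}\label{lem:BM}
Let $S$ be compatible with a filtration $(\cB_r)_{r\in[t,s]}$ of $\cB$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $u\in[t,s]$, the algebra $\cB_u$ and the increments $(S_{u+r}-S_u)_{0\leq r\leq s-u}$ generate a copy of $\cB_u*\cZ_{s-u}$, with $S_{u+r}-S_u$ in the role of $Z_r$.
\item Let $\cC\supset\cB$. In $\cC*\cZ_h$, put $S_{s+r}=S_s+Z_r$ and $\cB_{s+r}=\cC\vee\cZ_r$ for $0\leq r\leq h$, thereby enlarging $\cB_s$ to $\cC$. Then $S$ is compatible with this filtration on $[t,s+h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a finite partition of $[u,s]$, each increment is free from the join of $\cB_u$ and the earlier increments. By associativity, $\cB_u$ and all these increments are free, which determines the joint moments.

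(ii) Increments inside $[t,s]$ are unchanged. For $u<s$, the triple $\cB_u$, $S_s-S_u$, $Z_r$ is free by associativity, which handles $S_{s+r}-S_u$. For $0\leq u\leq r$, so is the triple $\cC$, $\cZ_u$, $Z_r-Z_u$, which handles $S_{s+r}-S_{s+u}$.
\end{proof}

\section{Control problem with free noise and common noise}\label{sec:control}

\subsection{Setup and assumptions}

Fix $T>0$, constants $\beta_C,\beta_F\geq0$, and a scalar Brownian motion $W$ with natural filtration $(\cF_r)$. The data are control sets $\bA_\cA\subset\bH_\cA$, a drift $b_\cA:\bH_\cA\times\bA_\cA\to\bH_\cA$, a running cost $L_\cA:\bH_\cA\times\bA_\cA\to\bR$, and a terminal cost $g_\cA:\bH_\cA\to\bR$. We assume the following throughout.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Each $\bA_\cA$ is closed, convex and contains $0$. If $\cA\subset\cB$, then $\bA_\cA\subset\bA_\cB$.
\item\label{H2} The maps $b_\cA,L_\cA,g_\cA$ are continuous, and are the restrictions of $b_\cB,L_\cB,g_\cB$ when $\cA\subset\cB$.
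\item\label{H3} For some $C_0>0$ independent of $\cA$, the maps $b,L,g$ are $C_0$-Lipschitz in $x$, and
\[
\norm{b(x,a)}\leq C_0(1+\norm x+\norm a),\qquad g\geq-C_0,
\]
\[
C_0^{-1}\norm a^2-C_0\leq L(x,a)\leq C_0(1+\norm x+\norm a^2).
\]
\end{enumerate}

\begin{remark}\label{rem:A}
Assumption A of \cite[\S3.2]{GJNP} lists all of these conditions except the growth bound on $b$, which it implies. Indeed, there $b$ is affine in $a$ and uniformly continuous on bounded sets, uniformly in $\cA$. So for some $\delta>0$ we have $\norm{b(0,a)-b(0,0)}\leq1$ whenever $\norm a\leq\delta$. Affinity on the segment $[0,a]$ gives $\norm{b(0,a)-b(0,0)}\leq1+\norm a/\delta$ for all $a$. Finally, $b_\cA(0,0)=b_\bC(0,0)$ and $b$ is Lipschitz in $x$.
\end{remark}

Let $x\in\bH_\cA$ and $0\leq t\leq s\leq T$. A \emph{policy $\pi$ on $[t,s]$ from $x$} consists of
\begin{itemize}
\item an extension $\cB\supset\cA$, called the ambient algebra;
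\item a filtration $(\cB_r)_{r\in[t,s]}$ of $\cB$ with $x\in\bH_{\cB_t}$, and a compatible free Brownian motion $S$;
\item a control $\alpha$ whose restriction to $[t,r]$ lies in $L^2([t,r]\times(\Omega,\cF_r);\bA_{\cB_r})$ for each $r\in[t,s]$.
\end{itemize}
Its trajectory is the solution of
\begin{equation}\label{eq:state}
X_r=x+\xi_r+\int_t^rb(X_u,\alpha_u)\,du,\qquad \xi_r:=\beta_C(W_r-W_t)\one+\beta_FS_r .
\end{equation}
The noise is additive, so Picard iteration gives a unique continuous solution for almost every $\omega$. The iterates show that $X_r$ is $\cF_r$-measurable with values in $\bH_{\cB_r}$. Put
\[
h=s-t,\qquad M=\sup_{r\in[t,s]}\norm{X_r-x},\qquad N=\bE\int_t^s\norm{\alpha_r}^2dr .
\]
Gr\"onwall's inequality gives $M\leq e^{C_0T}\big(\sup_r\norm{\xi_r}+C_0\int_t^s(1+\norm x+\norm{\alpha_r})\,dr\big)$. By the inequalities of Doob and Cauchy--Schwarz,
\begin{equation}\label{eq:moment}
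\bE M^2\leq Ch\,(1+\norm x^2+N).
\end{equation}
In this section, $C$ depends only on $C_0,T,d,\beta_C,\beta_F$.

For a continuous tracial function $f$ of at most quadratic growth, define
\[
J(\pi;f)=\bE\Big[\int_t^sL(X_r,\alpha_r)\,dr+f(X_s)\Big],\qquad (Q_{t,s}f)_\cA(x)=\inf_\pi J(\pi;f),
\]
where the infimum runs over all policies on $[t,s]$ from $x$. The \emph{value function} of \cite{GJNP} is
\[
\oV_\cA(t,x)=(Q_{t,T}\,g)_\cA(x).
\]
Clearly $\oV(T,\cdot)=g$ and $\oV\geq-C_0(1+T)$.

\subsection{The one-step Bellman operator}

Let $\cL$ be the class of tracial functions that are bounded below and Lipschitz, uniformly in the algebra. Fix $f\in\cL$ and $h\in(0,T]$. For $x\in\bH_\cB$ and $a\in\bA_\cB$, solve \eqref{eq:state} on $[0,h]$ in $\cB*\cZ_h$, with $S=Z$ and the constant control $a$, and set
\[
G_hf(x,a)=\bE\Big[\int_0^hL(X_r,a)\,dr+f(X_h)\Big].
\]
By \ref{F2} and \ref{H2}, this number does not change when $\cB$ is enlarged. By \ref{H3},
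\begin{equation}\label{eq:coercive}
G_hf(x,a)\geq h\big(C_0^{-1}\norm a^2-C_0\big)+\inf f .
\end{equation}
The one-step operator is
\[
(P_hf)_\cA(x)=\inf\big\{G_hf(x,a):\ \cB\supset\cA,\ a\in\bA_\cB\big\}.
\]

\begin{lemma}\label{lem:P}
If $f\in\cL$ is $K$-Lipschitz, then $P_hf\in\cL$. Both $G_hf(\cdot,a)$ and $P_hf$ are Lipschitz with constant $K'=e^{C_0h}(K+C_0h)$.
\end{lemma}

\begin{proof}
Trajectories from $x$ and $y$ with the same control and noise stay within $e^{C_0h}\norm{x-y}$ of each other, so $G_hf(\cdot,a)$ is $K'$-Lipschitz. The infimum $P_hf$ is finite and bounded below, because $a=0$ is allowed and \eqref{eq:coercive} holds. Hence it is $K'$-Lipschitz too.

Let $\cA\subset\cA'$ and $x\in\bH_\cA$. Every extension of $\cA'$ extends $\cA$, so $(P_hf)_\cA(x)\leq(P_hf)_{\cA'}(x)$. Conversely, by \ref{F1}, any $\cB\supset\cA$ embeds over $\cA$ into an extension of $\cA'$, and this preserves $G_hf(x,a)$. Thus $P_hf$ is tracial.
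\end{proof}

The next lemma is the heart of the proof. The selection from a countable dense set in part (ii) is the usual one in dynamic programming, and also occurs in \cite[Proposition 4.7]{GJNP}. Here it is applied to single elements instead of whole policies.

\begin{lemma}\label{lem:step}
Let $f\in\cL$ and $0\leq t\leq s<s+h\leq T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\pi$ be a policy on $[t,s+h]$ whose control on $[s,s+h]$ equals an $\cF_s$-measurable random element $a$ of $\bA_{\cB_s}$. Then
\begin{equation}\label{eq:freeze}
J(\pi;f)=\bE\Big[\int_t^sL(X_r,\alpha_r)\,dr+G_hf(X_s,a)\Big]\geq J(\pi|_{[t,s]};P_hf).
\end{equation}
\item For every policy $\pi$ on $[t,s]$ from $x$ and every $\epsilon>0$, there is a policy $\pi'$ on $[t,s+h]$ from $x$ with $J(\pi';f)\leq J(\pi;P_hf)+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:BM}(i), the trajectory on $[s,s+h]$ is the solution in $\cB_s*\cZ_h$ with initial point $X_s$, constant control $a$, and common noise $w=W_{s+\cdot}-W_s$. Its cost on this interval is a Borel function of $(X_s,a,w)$ that is bounded below. Since $w$ is a Brownian motion independent of $(X_s,a)$, Fubini's theorem gives the equality. The inequality holds by the definition of $P_h$.

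(ii) Let $\cB$ be the ambient algebra of $\pi$, and let $(z_k)$ be dense in $\bH_\cB$. Choose $\cB^k\supset\cB$ and $a_k\in\bA_{\cB^k}$ with
\[
G_hf(z_k,a_k)\leq P_hf(z_k)+\epsilon/2 .
\]
By \ref{F1}, all the $\cB^k$ embed over $\cB$ into one algebra $\cC$. Let $a=a_k$, where $k=k(\omega)$ is the first index with $\norm{X_s-z_k}<\epsilon/(4K')$. Then $a$ is $\cF_s$-measurable with values in $\bA_\cC$, and Lemma \ref{lem:P} gives
\[
G_hf(X_s,a)\leq P_hf(X_s)+\epsilon .
\]
The right side is integrable, so $\bE\norm a^2<\infty$ by \eqref{eq:coercive}. Continue the filtration and the free Brownian motion in $\cC*\cZ_h$ as in Lemma \ref{lem:BM}(ii), and use the control $a$ on $[s,s+h]$. This defines a policy $\pi'$ with the same trajectory as $\pi$ on $[t,s]$. The equality in \eqref{eq:freeze}, applied to $\pi'$, finishes the proof.
\end{proof}

\subsection{Properties of the value function}

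\begin{proposition}\label{prop:DPP}
For $s<T$, the functions $V^n:=(P_{(T-s)/n})^ng$ converge pointwise to $\oV(s,\cdot)$. Consequently, $\oV(s,\cdot)$ is tracial and Lipschitz with constant $K_0=e^{C_0T}C_0(1+T)$. Moreover, the dynamic programming principle holds:
\begin{equation}\label{eq:DPP}
\oV(t,\cdot)=Q_{t,s}\big[\oV(s,\cdot)\big],\qquad 0\leq t\leq s\leq T .
\end{equation}
\end{proposition}

\begin{proof}
For $s=T$, \eqref{eq:DPP} is the definition of $\oV$. Let $t\leq s<T$ and $x\in\bH_\cA$, and put $h=(T-s)/n$ and $s_i=s+ih$. By Lemma \ref{lem:P} and induction, $P_h^jg\in\cL$ has Lipschitz constant at most $e^{C_0jh}C_0(1+jh)$. In particular, $V^n$ is $K_0$-Lipschitz.

\textbf{Step 1: Upper bound.} Apply Lemma \ref{lem:step}(ii) successively with $f=P_h^{n-1}g,\dots,P_hg,g$. This produces a policy on $[t,T]$ at an additional cost of at most $n\epsilon$. Letting $\epsilon\to0$,
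\begin{equation}\label{eq:upper}
\oV_\cA(t,x)\leq J(\pi;V^n)\qquad\text{for every policy $\pi$ on $[t,s]$ from $x$.}
\end{equation}

\textbf{Step 2: Lower bound.} Let $\pi$ be a policy on $[t,T]$ from $x$. Form $\pi^n$ by replacing its control with
\[
\alpha^n=\alpha\ \text{ on }[t,s),\qquad \alpha^n=0\ \text{ on }[s_0,s_1),\qquad \alpha^n=\frac1h\int_{s_{i-1}}^{s_i}\alpha_r\,dr\ \text{ on }[s_i,s_{i+1}),\ 1\leq i<n .
\]
The value on $[s_i,s_{i+1})$ is $\cF_{s_i}$-measurable and lies in $\bA_{\cB_{s_i}}$ by \ref{H1}. So $\pi^n$ is a policy, and $n$ applications of Lemma \ref{lem:step}(i) give $J(\pi^n;g)\geq J(\pi|_{[t,s]};V^n)$.

The maps $\alpha\mapsto\alpha^n$ are linear contractions of $L^2([t,T];L^2(\Omega;\bH_\cB))$. They converge to the identity on the dense set of continuous curves, so $\alpha^n\to\alpha$ in $L^2$. Let $X$ and $X^n$ be the trajectories of $\pi$ and $\pi^n$. By continuity, the growth bounds, and Vitali's theorem,
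\[
b(X,\alpha^n)\to b(X,\alpha)\quad\text{and}\quad L(X,\alpha^n)\to L(X,\alpha)\quad\text{in }L^1([t,T]\times\Omega).
\]
The first limit and Gr\"onwall's inequality give $\bE\sup_r\norm{X^n_r-X_r}\to0$. Since $L$ and $g$ are Lipschitz in the state, the second limit then gives $J(\pi^n;g)\to J(\pi;g)$. Therefore
\begin{equation}\label{eq:lower}
J(\pi;g)\geq\limsup_{n\to\infty}J(\pi|_{[t,s]};V^n)\qquad\text{for every policy $\pi$ on $[t,T]$ from $x$.}
\end{equation}

\textbf{Step 3: Conclusion.} First take $t=s$. The cost $J(\cdot\,;V^n)$ of a policy on $[s,s]$ is $V^n(x)$, so \eqref{eq:upper} and \eqref{eq:lower} say that
\[
\limsup_{n\to\infty}V^n(x)\leq\oV_\cA(s,x)\leq\inf_nV^n(x).
\]
This proves convergence, and the limit inherits traciality and the Lipschitz constant.

Now take any $t\leq s$. Since $|V^n(y)|\leq\sup_m|V^m(0)|+K_0\norm y$, dominated convergence lets us replace $V^n$ by $\oV(s,\cdot)$ in \eqref{eq:upper} and \eqref{eq:lower}. Taking infima over $\pi$ gives the two inequalities in \eqref{eq:DPP}.
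\end{proof}

\begin{corollary}\label{cor:cont}
We have $|\oV(t,x)-\oV(s,x)|\leq C(1+\norm x)|t-s|^{1/2}$. Hence $\oV$ is continuous on $[0,T]\times\Sigma_d^2$.
\end{corollary}

\begin{proof}
Let $h=s-t>0$. By \eqref{eq:DPP}, $\oV(t,x)-\oV(s,x)$ is the infimum over policies on $[t,s]$ of $J(\pi;\oV(s,\cdot))-\oV(s,x)$. For the zero control, this quantity is at most
\[
C_0h(1+\norm x)+(C_0h+K_0)\,\bE M\leq C(1+\norm x)\sqrt h
\]
by \eqref{eq:moment}. For every policy, \eqref{eq:moment} and Young's inequality show that it is at least
\[
C_0^{-1}N-C_0h-K_0\,\bE M\geq C_0^{-1}N-C\sqrt h\,(1+\norm x+\sqrt N)\geq-C'(1+\norm x)\sqrt h .\qedhere
\]
\end{proof}

\section{Viscosity Solutions}\label{sec:viscosity}

\subsection{Intrinsic viscosity solutions}

We recall the notions of \cite[\S4]{GJNP}. A \emph{test function} is a family $\Phi_\cA:[0,T]\times\bH_\cA\to\bR$ with the following properties.
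\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For each $t$, the family $\Phi(t,\cdot)$ is tracial.
\item\label{T2} Each $\Phi_\cA$ is $C^1$, and $\partial_t\Phi_\cA$ and $\nabla\Phi_\cA$ are Lipschitz in $(t,x)$.
\item\label{T3} For $A,B\in\bH_\cA$ with $\norm B_\infty<\infty$, the derivative $\Hess\Phi_\cA(t,x)[A,B]$ of $\ip{\nabla\Phi_\cA(t,\cdot),B}$ at $x$ in the direction $A$ exists and is continuous in $t$. It is Lipschitz in $x$ with constant $K\norm A\norm B_\infty$, for a fixed $K$.
\end{enumerate}
The Hamiltonian and the two Laplacians are
\begin{gather*}
H_\cA(x,p)=\sup\big\{\ip{b(x,a),p}-L(x,a):\ \cB\supset\cA,\ a\in\bA_\cB\big\},\\
\Delta_\cA\Phi(t,x)=\Hess\Phi_\cA(t,x)[\one,\one],\qquad
\Theta_\cA\Phi(t,x)=\sum_{l=1}^d\Hess\Phi_{\cA*\cS}(t,x)[\sigma^l\mathbf e^l,\sigma^l\mathbf e^l],
\end{gather*}
where $\cS$ is generated by a semicircular tuple $\sigma$ of variance one. By \ref{F2} and \ref{T1}, any extension of $\cA$ containing such a tuple free from $\cA$ gives the same $\Theta_\cA$. The left side of \eqref{eq:HJ}, evaluated on $\Phi$ at $(t,x)$, is
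\[
\cE_\cA\Phi=-\partial_t\Phi_\cA+H_\cA(x,-\nabla\Phi_\cA)-\frac{\beta_C^2}{2}\Delta_\cA\Phi-\frac{\beta_F^2}{2}\Theta_\cA\Phi .
\]

\begin{definition}[{\cite[Definition 4.2]{GJNP}}]\label{def:visc}
A continuous function $U$ on $[0,T]\times\Sigma_d^2$ is a \emph{free viscosity solution} of \eqref{eq:HJ} if $U(T,\cdot)=g$ and the following holds. Whenever a test function satisfies $\Phi\geq U$ (resp.\ $\Phi\leq U$), with equality at a point $(t,\lambda)$ with $t<T$, we have
\[
\sup\big\{\cE_\cA\Phi(t,x):\ x\in\bH_\cA\text{ has law }\lambda\big\}\leq0\qquad(\text{resp. }\geq0).
\]
\end{definition}

\begin{remark}
In \cite{GJNP}, one-sided boundedness is built into the notation for semicontinuous functions. Boundedness above cannot be part of the theorem, since Assumption A allows $\oV(T,x)=g(x)=\norm x$. The function $\oV$ is always bounded below, and the zero control shows that it is bounded above when $g$ and $L(\cdot,0)$ are.
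\end{remark}

The next lemma makes our estimates uniform over ambient algebras. Part (ii) is the analogue of a familiar property of law-invariant functions of classical random variables \cite{GT}; for $E$-convex functions, compare \cite{GJNS}.

\begin{lemma}\label{lem:test}
Let $\Phi$ be a test function, $t\in[0,T)$ and $x\in\bH_\cA$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Lipschitz constants in \ref{T2} are bounded independently of the algebra.
\item If $\cB\supset\cA$, then $\nabla\Phi_\cB(t,x)=\nabla\Phi_\cA(t,x)$.
\item Uniformly over policies on $[t,t+h]$ from $x$,
\[
\bE\,\Phi(t,x+\xi_{t+h})=\Phi(t,x)+\frac h2\big(\beta_C^2\Delta_\cA\Phi+\beta_F^2\Theta_\cA\Phi\big)(t,x)+O(h^{3/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restricting a function to a closed subspace does not increase the Lipschitz constant of its derivative. Any sequence of algebras embeds into a single algebra by \ref{F1}, so the constants are bounded along every sequence.

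(ii) The vector $\nabla\Phi_\cA(t,x)$ is the orthogonal projection of $\nabla\Phi_\cB(t,x)$ onto $\bH_\cA$. Let $v\perp\bH_\cA$ be their difference. Apply \ref{F1} to infinitely many copies of $\cB$. The resulting copies $v_k\in\bH_\cC$ of $v$ are orthogonal and have equal norms, so they tend weakly to $0$. But $\Phi_\cC(t,x+\theta v_k)=\Phi_\cB(t,x+\theta v)$ for all real $\theta$, and therefore
\[
\ip{\nabla\Phi_\cC(t,x),v_k}=\ip{\nabla\Phi_\cB(t,x),v}=\norm v^2\qquad\text{for all }k.
\]
Hence $v=0$.

(iii) Define a function on $\bR^{1+d}$ by
\[
F(u_0,\dots,u_d)=\Phi_{\cA*\cS}\Big(t,\ x+u_0\one+\sum_{l=1}^du_l\sigma^l\mathbf e^l\Big).
\]
By \ref{F2} and \ref{T1}, $F$ is unchanged if we replace $\cA$ by the ambient algebra $\cB$ of the policy, and then $\cB$ by its subalgebra $\cB_t$. Since $h^{-1/2}S_{t+h}$ is a semicircular tuple of variance one that is free from $\cB_t$, it follows that
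\[
\Phi(t,x+\xi_{t+h})=F\big(\beta_C(W_{t+h}-W_t),\,\beta_F\sqrt h,\dots,\beta_F\sqrt h\big).
\]
The right side does not depend on the policy. By \ref{T3}, $F$ has Lipschitz second derivatives, and
\[
\partial_0^2F(0)=\Delta_\cA\Phi(t,x),\qquad\sum_{l=1}^d\partial_l^2F(0)=\Theta_\cA\Phi(t,x).
\]
For $l\geq1$, the substitution $\sigma^l\mapsto-\sigma^l$ defines an automorphism of $\cA*\cS$ fixing $\cA$, so $F$ is even in $u_l$. Thus $\partial_lF(0)=0$ for $l\geq1$, and all mixed second derivatives vanish at $0$. Now apply Taylor's formula on $\bR^{1+d}$ and take expectations, using that $W_{t+h}-W_t$ is a centered Gaussian of variance $h$.
\end{proof}

\subsection{Short-time expansion and the main theorem}

\begin{proposition}\label{prop:generator}
Let $\Phi$ be a test function, $t\in[0,T)$ and $x\in\bH_\cA$. As $h\downarrow0$,
\[
\big(Q_{t,t+h}[\Phi(t+h,\cdot)]\big)_\cA(x)=\Phi(t,x)-h\,\cE_\cA\Phi(t,x)+O(h^{3/2}).
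\]
\end{proposition}

\begin{proof}
Let $h\leq\min(1,T-t)$. Constants may now depend on $\Phi$, $t$ and $x$, but not on $h$ or on the policy. Put $p=\nabla\Phi_\cA(t,x)$. For a control value $a$ in any extension of $\cA$, put
\[
\ell(a)=L(x,a)+\ip{b(x,a),p}+H_\cA(x,-p).
\]
By \ref{H3}, $L(x,a)+\ip{b(x,a),p}\geq(2C_0)^{-1}\norm a^2-C$. Hence $H_\cA(x,-p)$ is finite, and
\begin{equation}\label{eq:ell}
\inf\ell=0,\qquad\norm a^2\leq C(1+\ell(a)).
\end{equation}

\textbf{Step 1: Moment bounds.} Let $\pi$ be a policy on $[t,t+h]$ from $x$. Set
\[
I=\bE\int_t^{t+h}\ell(\alpha_r)\,dr\geq0,\qquad\rho=h+I,\qquad\xi=\xi_{t+h},\qquad D=\int_t^{t+h}b(X_r,\alpha_r)\,dr,
\]
so that $X_{t+h}=x+\xi+D$. We have $N\leq C\rho$ by \eqref{eq:ell}. Then \eqref{eq:moment} and \ref{H3} give
\begin{equation}\label{eq:bounds}
\bE M^2\leq C\rho,\qquad\bE\norm\xi^2\leq C\rho,\qquad\bE\norm D^2\leq Ch\,(h+h\,\bE M^2+N)\leq Ch\rho .
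\end{equation}

\textbf{Step 2: Expansion of the cost.} Integrate the derivative of $\Phi$ along the segment from $(t,x+\xi)$ to $(t+h,x+\xi+D)$. By Lemma \ref{lem:test}(i) and (ii),
\[
\Phi(t+h,X_{t+h})=\Phi(t,x+\xi)+h\,\partial_t\Phi(t,x)+\ip{D,p}+R,
\]
where $|R|\leq C(h+\norm D)(h+\norm\xi+\norm D)$. By \eqref{eq:bounds} and Cauchy--Schwarz, $\bE|R|\leq C\sqrt h\,\rho$. Next, replace $X_r$ by $x$ in $\ip{D,p}$ and in the running cost. This changes the expectation by at most
\[
Ch\,\bE M\leq Ch\sqrt\rho\leq C\sqrt h\,\rho,
\]
and the sum of these two terms then has expectation $I-hH_\cA(x,-p)$. Combining this with Lemma \ref{lem:test}(iii), we obtain
\begin{equation}\label{eq:expansion}
\Big|J\big(\pi;\Phi(t+h,\cdot)\big)-\Phi(t,x)+h\,\cE_\cA\Phi(t,x)-I\Big|\leq C\sqrt h\,(h+I).
\end{equation}

\textbf{Step 3: Optimization.} Once $C\sqrt h\leq1$, the term $I$ absorbs $C\sqrt h\,I$. So every policy satisfies
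\[
J\big(\pi;\Phi(t+h,\cdot)\big)\geq\Phi(t,x)-h\,\cE_\cA\Phi(t,x)-Ch^{3/2}.
\]
Conversely, any constant control $a\in\bA_\cB$ with $\cB\supset\cA$ defines a policy in $\cB*\cZ_h$. For it, $I=h\,\ell(a)$, which can be made arbitrarily small by \eqref{eq:ell}. Then \eqref{eq:expansion} gives the matching upper bound on the infimum.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H3}, which hold in particular under Assumption A of \cite{GJNP}, and let $\beta_C,\beta_F\geq0$. Then the value function $\oV$ is a well-defined continuous function on $[0,T]\times\Sigma_d^2$, satisfies the dynamic programming principle \eqref{eq:DPP}, and is a free viscosity solution of \eqref{eq:HJ}.
\end{theorem}

\begin{proof}
The first two assertions are Proposition \ref{prop:DPP} and Corollary \ref{cor:cont}, and $\oV(T,\cdot)=g$ by definition. Suppose that a test function satisfies $\Phi\geq\oV$, with equality at $(t,\lambda)$ and $t<T$. Let $x\in\bH_\cA$ be any tuple of law $\lambda$. By \eqref{eq:DPP}, the monotonicity of $Q_{t,t+h}$, and Proposition \ref{prop:generator},
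\begin{align*}
\Phi(t,x)=Q_{t,t+h}\big[\oV(t+h,\cdot)\big](x)&\leq Q_{t,t+h}\big[\Phi(t+h,\cdot)\big](x)\\
&=\Phi(t,x)-h\,\cE_\cA\Phi(t,x)+O(h^{3/2}).
\end{align*}
Dividing by $h$ and letting $h\downarrow0$ gives $\cE_\cA\Phi(t,x)\leq0$. If instead $\Phi\leq\oV$, the inequality in the display is reversed, and $\cE_\cA\Phi(t,x)\geq0$. Each conclusion holds for every representative $x$ of $\lambda$, and hence for the supremum in Definition \ref{def:visc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} P. Biane, M. Capitaine, and A. Guionnet. Large deviation bounds for matrix Brownian motion. \emph{Invent. Math.}, 152:433--459, 2003.

\bibitem{BS} P. Biane and R. Speicher. Stochastic calculus with respect to free Brownian motion and analysis on Wigner space. \emph{Probab. Theory Related Fields}, 112:373--409, 1998.

\bibitem{BV} P. Biane and D. Voiculescu. A free probability analogue of the Wasserstein metric on the trace-state space. \emph{Geom. Funct. Anal.}, 11:1125--1138, 2001.

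\bibitem{FN} F. Fuchs and M. Nendel. Existence of viscosity solutions to abstract Cauchy problems via nonlinear semigroups. arXiv:2502.18270, 2025.

\bibitem{GJNP} W. Gangbo, D. Jekel, K. Nam, and A. Z. Palmer. Viscosity solutions in non-commutative variables. arXiv:2502.17329, 2025.

\bibitem{GJNP2} W. Gangbo, D. Jekel, K. Nam, and A. Z. Palmer. Large $n$-limit of matrix control problems and non-commutative controls. arXiv:2511.22804, 2025.

\bibitem{GJNS} W. Gangbo, D. Jekel, K. Nam, and D. Shlyakhtenko. Duality for optimal couplings in free probability. \emph{Comm. Math. Phys.}, 396:903--981, 2022.

\bibitem{GT} W. Gangbo and A. Tudorascu. On differentiability in the Wasserstein space and well-posedness for Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.}, 125:119--174, 2019.

\bibitem{Jekel} D. Jekel. Free information geometry and the model theory of noncommutative stochastic processes. arXiv:2604.12212, 2026.

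\bibitem{KrylovBook} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{Krylov} N. V. Krylov. Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. \emph{Electron. J. Probab.}, 4(2):1--19, 1999.

\bibitem{NR} M. Nendel and M. R\"ockner. Upper envelopes of families of Feller semigroups and viscosity solutions to a class of nonlinear Cauchy problems. arXiv:1906.04430, 2019.

\bibitem{Nisio} M. Nisio. On a non-linear semi-group attached to stochastic optimal control. \emph{Publ. Res. Inst. Math. Sci.}, 12:513--537, 1976.

\bibitem{Popa} S. Popa. Markov traces on universal Jones algebras and subfactors of finite index. \emph{Invent. Math.}, 111:375--405, 1993.

\bibitem{SW} G. Schl\"uchtermann and M. Wibmer. Pontryagin maximum principle in free probability theory. arXiv:2606.21778, 2026.

\bibitem{V85} D. Voiculescu. Symmetries of some reduced free product $C^*$-algebras. In \emph{Operator Algebras and their Connections with Topology and Ergodic Theory}, pages 556--588. Springer, 1985.

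\bibitem{V91} D. Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.}, 104:201--220, 1991.

\bibitem{VDN} D. Voiculescu, K. Dykema, and A. Nica. \emph{Free Random Variables}. CRM Monograph Series 1. American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
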